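\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\newcommand{\ba}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{Asymptotics of TQFT via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
March\'e and Narimannejad proved that the representations of the mapping class group on the endomorphisms of the $SU(2)$ TQFT spaces converge to its representation on the regular functions of the character variety, with the hermitian form given by the symplectic volume. We give a proof which evaluates neither the quantum trace nor the integral of any non-empty multicurve. Every limit of the rescaled quantum traces has three easily checked properties, and we show that they characterize the symplectic volume up to a scalar. The classical formulas of Verlinde and Witten fix this scalar.
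\end{abstract}

\section{Introduction}

The TQFT of \cite{BHMV} attaches to a closed connected oriented surface $\Sigma$ of genus $g\ge1$, and to each even integer $p=2r$, a hermitian space $V_p(\Sigma)$ with a projective unitary representation $\rho_p$ of the mapping class group $\Gamma_g$. Although the construction is combinatorial, symplectic geometry appears when $p$ is large. March\'e and Narimannejad \cite{MN} made this precise by computing a quantum expression and a classical one and comparing the results. In this article we show that the agreement is forced by unitarity and by the identity $\tr ST=\tr TS$.

Two classical spaces enter the statement. The first is the $SL(2,\C)$-character variety $X$ of $\pi_1(\Sigma)$, whose ring of regular functions we denote by $\boH$. The second is the smooth part $\boS$ of $\hom(\pi_1(\Sigma),SU(2))/SU(2)$. It is a symplectic manifold of dimension $2d$, where $d=1$ if $g=1$ and $d=3g-3$ otherwise. We write $dV$ for its Liouville measure.

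A multicurve $\gamma$ defines a function $f_\gamma\in\boH$, the product of $-\tr\rho(c)$ over its components $c$, and these functions form a basis of $\boH$. It also defines an operator $Z_p(\Sigma\times[0,1],\gamma\times\{\frac12\})$ on $V_p(\Sigma)$. Sending the function to the operator, we obtain a linear map
$$\phi_p:\boH\to\End V_p(\Sigma)=V_p(\Sigma)\otimes V_p(\Sigma)^*.$$
The hermitian form of the target is $\langle S,T\rangle_p=\tr ST^*$.

\begin{thm*}[March\'e--Narimannejad]
The maps $\phi_p$ are $\Gamma_g$-equivariant, and for all $v,w\in\boH$,
$$\lim_{r\to\infty}\frac1{r^d}\langle\phi_{2r}(v),\phi_{2r}(w)\rangle_{2r}=\langle v,w\rangle,
\qquad\text{where }\langle v,w\rangle=\int_\boS v\ba w\,dV.$$
In particular $\rho_p\otimes\ba{\rho_p}$ converges in the Fell topology to the representation of $\Gamma_g$ on $\boH$.
\end{thm*}

As observed in \cite{MN}, the asymptotic faithfulness theorem of \cite{An1,FWW} follows.

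\begin{cor*}
If $h\in\Gamma_g$ is neither the identity nor the (hyper)elliptic involution in genus $1$ or $2$, then $\rho_{2r}(h)$ is not a scalar for large $r$.
\end{cor*}

\begin{proof}
Such an $h$ moves some multicurve $\gamma$. The function $w=f_{h\gamma}-f_\gamma$ is not identically zero on $\boS$, by \cite[Theorem 1.1]{CM} if $g\ge2$, and because it is a non-zero trigonometric polynomial if $g=1$. So $\phi_{2r}(w)\ne0$ for large $r$, and $\rho_{2r}(h)$ does not commute with $\phi_{2r}(f_\gamma)$.
\end{proof}

\subsection{Plan of the proof}

As in \cite{MN}, the skein product reduces the theorem to the convergence of the linear forms $L_r=r^{-d}\tr\circ\,\phi_{2r}$. From there on the argument is different. We take an arbitrary limit point $L$ of this sequence and use three facts.
\begin{itemize}
\item[-] The operator of a simple closed curve is self-adjoint of norm at most $2$. Hence $L$ is a positive measure on the real characters.
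\item[-] Few of its eigenvalues are close to $\pm2$. By a calculation with $2\times2$ matrices, the measure then lives on $\boS$.
\item[-] The trace vanishes on commutators. Hence the measure annihilates Poisson brackets, and so has constant density in Darboux coordinates.
\end{itemize}
Thus $L$ is a multiple of $dV$, and it only remains to compare total masses.

\subsection{Remarks and perspectives}

The proof in \cite{MN} adapts a pants decomposition to each multicurve. It writes the trace as a sum over admissible colorings, finds the asymptotics of this sum over a polytope with parity conditions, applies the action-angle theorem of Jeffrey and Weitsman \cite{JW}, and computes the volume of the Lagrangian fibers. These four steps are absent here, and we do not even need to know which colorings are admissible. Two other approaches are known. Frohman and Kania-Bartoszy\'nska \cite{FK} had found the limit of the trace at roots of unity for $g\ge2$, using shadow state sums, recoupling theory and the Yang--Mills measure of \cite{BFK2}. Andersen \cite{An2} derived the theorem from Toeplitz operator theory and the equivalence of the geometric and combinatorial TQFT.

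The results we quote are stated in Section 2. The only quantitative one about $\boS$ is Witten's value for its total volume. Together with the Verlinde formula it gives the classical case $v=w=1$ of the theorem, and it is used only to fix a scalar. Without it, the proof still gives the theorem up to a positive factor depending on $g$, which suffices for the Fell convergence and the corollary. We also use Goldman's bracket formula \cite{Go2}. For comparison, the action-angle theorem of \cite{JW} is built on \cite{Go2} and has the volume formula as a corollary. What we lose with respect to \cite{MN} is their explicit expression of $\int f_\gamma\,dV$ as an integral over a polytope.

Several ideas are borrowed. In deformation quantization it is well known that a linear form on the test functions of a connected symplectic manifold which kills Poisson brackets is a multiple of the integral \cite{BRW,GR}. Goldman and Xia \cite{GX} removed pants decompositions from the proof that $\Gamma_g$ acts ergodically on $\boS$, using as we do that simple curves generate $\boH$. Lemma \ref{matrix} is an explicit case of the classical description of real characters, see \cite{Go3}. The contribution of this article is Theorem \ref{unique} and its application, which we have not found in the literature. Killing brackets is not enough on $\boH$, as evaluation at the trivial representation shows, and this is why the first two facts above are needed.

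Two questions arise:
\begin{itemize}
\item[-] Since no integrable system is involved, does the method extend to the $SU(n)$ theories?
\item[-] Can the scalar also be determined without any explicit formula?
\end{itemize}

\section{Review of character varieties and TQFT}

By a \emph{curve} we mean a simple closed curve on $\Sigma$ which does not bound a disc. A \emph{multicurve} is an isotopy class of disjoint unions of curves, possibly empty.

\subsection{The $SU(2)$-character variety}

The manifold $\boS$ consists of the classes of irreducible representations if $g\ge2$, and of non-central ones if $g=1$. Its symplectic form is induced by $\omega(\alpha,\beta)=\frac1{4\pi^2}\int_\Sigma\tr\alpha\wedge\beta$, see \cite{AB,Go1}, and $dV=|\omega^d|/d!$. It is connected. For $g\ge2$ it is the moduli space of stable rank two bundles with trivial determinant \cite{NS} (see also \cite[\S3]{GX}), and Witten's formula \cite{Wi} reads
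\begin{equation}\label{witten}
\Vol(\boS)=\frac{2\,\zeta(2g-2)}{(2\pi^2)^{g-1}}.
\end{equation}
For $g=1$, the connections $\mathrm{diag}(i,-i)(\theta\,ds+\psi\,dt)$ on $\R^2/\Z^2$ identify $\boS$ with $(\R/2\pi\Z)^2/\pm1$ minus four points. Then $dV=d\theta\,d\psi/2\pi^2$ and $\Vol(\boS)=1$.

\subsection{Kauffman bracket and Poisson bracket}

The Kauffman skein algebra of $\Sigma\times[0,1]$ is a free $\C[A^{\pm1}]$-module on the multicurves. At $A=-1$, the map $\gamma\mapsto f_\gamma$ is an isomorphism of algebras onto $\boH$ \cite{Bu,PS1,PS2}. We may therefore view the stacking product as a product $*$ on $\boH[A^{\pm1}]$ which specializes at $A=-1$ to the product of functions.

Let $x\mapsto\ba x$ conjugate the coefficients in the basis $(f_\gamma)$. This is a ring automorphism of $\boH$, since the structure constants are integers. On $\boS$ it is the complex conjugation of functions. It fixes every trace function $t_m(\rho)=\tr\rho(m)$, $m\in\pi_1(\Sigma)$, because resolving crossings writes $t_m$ as an integral combination of the $f_\gamma$.

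The next statement is the skein form of Goldman's bracket formula.

\begin{thm}[\cite{Go2,Tu,BFK1}]\label{bracket}
There is a constant $\kappa\ne0$ such that, for all $x,y\in\boH$, the regular function
$$\{x,y\}:=\kappa\,\frac{x*y-y*x}{A+1}\bigg|_{A=-1}$$
restricts on $\boS$ to the Poisson bracket of $x$ and $y$.
\end{thm}

\subsection{Main properties of TQFT}

Let $p=2r$ and $A_r=-e^{i\pi/2r}$. For this root of unity the hermitian form on $V_p(\Sigma)$ is positive definite. Functoriality and the Kauffman relations give
\begin{equation}\label{functor}
\begin{aligned}
\phi_p(hx)&=\rho_p(h)\,\phi_p(x)\,\rho_p(h)^{-1},\\
\phi_p(x_1)\cdots\phi_p(x_k)&=\phi_p\big((x_1*\dots*x_k)|_{A=A_r}\big)
\end{aligned}
\end{equation}
for $h\in\Gamma_g$ and $x,x_i\in\boH$. The first identity is the equivariance of $\phi_p$.

\begin{thm}[{\cite[4.11 and 1.16]{BHMV}}]\label{bhmv}
Let $\Sigma$ bound a regular neighborhood of a trivalent banded graph with $d$ edges (a circle if $g=1$). The admissible colorings $\sigma$ of the graph form a subset of $\{0,\dots,r-2\}^d$, and the colored graphs $u_\sigma$ form an orthogonal basis of $V_p(\Sigma)$. Moreover, the Verlinde formula holds:
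$$\dim V_p(\Sigma)=\Big(\frac r2\Big)^{g-1}\sum_{j=1}^{r-1}\Big(\sin\frac{\pi j}r\Big)^{2-2g}.$$
\end{thm}

A meridian around an edge colored $k$ can be erased at the cost of a factor $-A^{2k+2}-A^{-2k-2}$, see \cite[Lemma 3.2]{BHMV1}. So if $c$ is the meridian of the edge $e$, then
\begin{equation}\label{eigen}
\phi_p(f_c)\,u_\sigma=-2\cos\Big(\frac{\pi(\sigma_e+1)}r\Big)u_\sigma.
\end{equation}
The components of any multicurve are meridians of a suitable graph. Hence the operator of a multicurve with $k$ components is self-adjoint, of operator norm at most $2^k$. In particular $\phi_p(x)^*=\phi_p(\ba x)$ for all $x\in\boH$.

\section{Convergence of TQFT}

\subsection{The trace function}

\begin{defn}
For $x\in\boH$ we set $L_r(x)=r^{-d}\tr\phi_{2r}(x)$. A \emph{limit trace} is a pointwise limit on $\boH$ of a subsequence of $(L_r)$.
\end{defn}

As $\dim V_p(\Sigma)\le r^d$, we have $|L_r(f_\gamma)|\le2^k$ when $\gamma$ has $k$ components. This has two consequences. First, since there are countably many multicurves, every subsequence of $(L_r)$ has a further subsequence which converges pointwise. Second, for any Laurent polynomial $z\in\boH[A^{\pm1}]$,
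\begin{equation}\label{special}
L_r(z(A_r))=L_r(z(-1))+O(1/r).
\end{equation}
Taking $z=x_1*\dots*x_k$ and using \eqref{functor}, we get
\begin{equation}\label{product}
r^{-d}\tr\big(\phi_p(x_1)\cdots\phi_p(x_k)\big)=L_r(x_1\cdots x_k)+O(1/r).
\end{equation}

\subsection{Limits of the trace function}

\begin{lem}\label{three}
Let $L$ be a limit trace. For every curve $c$ and all $x,y\in\boH$:
\begin{enumerate}
\item[(i)] $0\le L(f_c^2\,x\ba x)\le4L(x\ba x)$;
\item[(ii)] $L\big((f_c/2)^{2n}\big)\to0$ as $n\to\infty$;
\item[(iii)] $L(\{x,y\})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $C=\phi_p(f_c)$ and $T=\phi_p(x)$. Since $\|C\|\le2$, we have $0\le\tr(CTT^*C)\le4\tr(TT^*)$. Divide by $r^d$ and apply \eqref{product}.

(ii) At most $r^{d-1}$ colorings take a given value on a given edge. By \eqref{eigen},
$$0\le L_r\big((f_c/2)^{2n}\big)\le\frac1r\sum_{j=1}^{r-1}\cos^{2n}\frac{\pi j}r.$$
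So $0\le L((f_c/2)^{2n})\le\int_0^1\cos^{2n}(\pi t)\,dt$, which tends to $0$.

(iii) Let $z=(x*y-y*x)/(A+1)$. By \eqref{functor}, $\phi_p(z(A_r))$ is a multiple of a commutator, so $L_r(z(A_r))=0$. By \eqref{special}, $L(z(-1))=0$.
\end{proof}

The following statement no longer involves the TQFT. It is proved in Section 4.

\begin{thm}\label{unique}
A linear form $L$ on $\boH$ which satisfies (i), (ii) and (iii) is given by $L(x)=\lambda\int_\boS x\,dV$ for some constant $\lambda\ge0$.
\end{thm}

\subsection{Proof of the main theorem}

We first check that $L_r(1)\to\Vol(\boS)$. If $g=1$, then $L_r(1)=(r-1)/r$. If $g\ge2$, the Verlinde formula gives
$$L_r(1)=2^{1-g}\sum_{j=1}^{r-1}\Big(r\sin\frac{\pi j}r\Big)^{2-2g}\longrightarrow 2^{2-g}\sum_{j\ge1}(\pi j)^{2-2g},$$
which is \eqref{witten}. Here we used the symmetry $j\mapsto r-j$ and dominated convergence, with $r\sin(\pi j/r)\ge2j$ for $j\le r/2$.

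By Lemma \ref{three} and Theorem \ref{unique}, every limit trace is integration against some $\lambda\,dV$, and evaluation at $1$ gives $\lambda=1$. Thus there is only one limit trace, and the whole sequence $(L_r)$ converges to it. By \eqref{product},
$$r^{-d}\langle\phi_p(v),\phi_p(w)\rangle_p=r^{-d}\tr\big(\phi_p(v)\phi_p(\ba w)\big)\longrightarrow\int_\boS v\ba w\,dV.$$

Finally, let $v\in\boH$ and $v_p=r^{-d/2}\phi_p(v)$. By equivariance, the matrix coefficient $\langle(\rho_p\otimes\ba{\rho_p})(h)v_p,v_p\rangle_p$ tends to $\langle hv,v\rangle$ for each $h\in\Gamma_g$. As $\Gamma_g$ is discrete, this gives the convergence in the Fell topology. \qed

\section{Geometric identification of the limit}

We now prove Theorem \ref{unique}. The algebra $\boH$ is finitely generated, and it is generated by the functions of curves. So finitely many of these functions, say $f_1,\dots,f_N$, generate it. The map $F=(f_1,\dots,f_N)$ identifies $X$ with the zero set in $\C^N$ of the polynomial relations among the $f_i$. Since $\ba{t_m}=t_m$ and $\ba{f_i}=f_i$, each $t_m$ is a polynomial in the $f_i$ with real coefficients. Hence every point of $X\cap\R^N$ is the character of a representation with real traces.

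\begin{lem}\label{matrix}
\begin{enumerate}
\item[(a)] Let $\rho:\pi_1(\Sigma)\to SL(2,\C)$ have real traces. If $|t_a(\rho)|<2$ and $t_{[a,b]}(\rho)<2$ for some $a,b\in\pi_1(\Sigma)$, then $\rho$ is conjugate to an irreducible representation in $SU(2)$.
\item[(b)] The map $F:\boS\to\R^N$ is a smooth embedding.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Conjugate so that $\rho(a)=\mathrm{diag}(e^{i\theta},e^{-i\theta})$ with $0<\theta<\pi$, and write $m_{ij}$ for the entries of $\rho(m)$. We have $t_m=m_{11}+m_{22}$ and $t_{am}=e^{i\theta}m_{11}+e^{-i\theta}m_{22}$. Both are real, so
\begin{equation}\label{diag}
m_{11}=\frac{t_{am}-e^{-i\theta}t_m}{2i\sin\theta}=\ba{m_{22}}\qquad\text{for all }m\in\pi_1(\Sigma).
\end{equation}
Next, $t_{[a,b]}=2+4b_{12}b_{21}\sin^2\theta$, so $b_{12}b_{21}<0$. After a diagonal conjugation we have $b_{12}=-b_{21}=s$, where $s=\sqrt{2-t_{[a,b]}}\,/(2\sin\theta)>0$. The diagonal entries of $\rho(bm)$ are then $b_{11}m_{11}+sm_{21}$ and $b_{22}m_{22}-sm_{12}$. They are complex conjugate by \eqref{diag}, so
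\begin{equation}\label{offdiag}
m_{21}=\frac{(bm)_{11}-b_{11}m_{11}}{s}=-\ba{m_{12}}.
\end{equation}
Thus $\rho$ takes its values in $SU(2)$. It is irreducible because $\rho(b)$ preserves neither eigenline of $\rho(a)$.

(b) Characters separate the points of the compact space of conjugacy classes of representations in $SU(2)$. So $F$ is a homeomorphism from $\boS$ onto its image. Let $[\rho]\in\boS$. If $g\ge2$, choose $a,b$ such that $\rho(a)$ and $\rho(b)$ do not commute. The inequalities of (a) hold near $[\rho]$, and \eqref{diag} and \eqref{offdiag} express a representative of each nearby class as a smooth function of its image under $F$. If $g=1$, choose $a$ with $\rho(a)\ne\pm1$. The representatives are then diagonal, and \eqref{diag} alone does the same. In both cases $dF$ is injective at $[\rho]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
\emph{Step 1: $L$ is a measure on $X\cap\R^N$.}
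By (i), the form $(x,y)\mapsto L(x\ba y)$ is positive semidefinite, and the multiplications by $f_1,\dots,f_N$ define commuting self-adjoint operators of norm at most $2$ on the associated Hilbert space. Their joint spectral measure at the vector $1$ is a finite positive measure $\mu$ on $[-2,2]^N$ such that
$$L(P(F))=\int P\,d\mu\qquad\text{for every polynomial }P.$$
If $P(F)=0$ in $\boH$, then $\int|P|^2d\mu=L(P(F)\ba{P(F)})=0$. So $\mu$ is carried by $X\cap\R^N$.

\medskip
\emph{Step 2: $\mu$ is carried by $\boS$.}
For each curve $c$ and each $n$, the set $\{|f_c|\ge2\}$ has measure at most $L((f_c/2)^{2n})$. By (ii), $|f_c|<2$ holds $\mu$-almost everywhere. Let $a,b\in\pi_1(\Sigma)$ be the standard generators of a handle. If $g\ge2$, both $a$ and $[a,b]$ are represented by curves, so almost every point lies in $\boS$ by Lemma \ref{matrix}(a). If $g=1$, then almost everywhere $\rho(a)$ and $\rho(b)$ are commuting matrices with traces in $(-2,2)$. They are simultaneously diagonalizable with non-real eigenvalues of modulus one, which again gives a point of $\boS$.

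\medskip
\emph{Step 3: $\mu$ is a multiple of $dV$.}
By (iii), Theorem \ref{bracket} and the chain rule,
$$\int_\boS\{P(F),Q(F)\}\,d\mu=\sum_{i,j}\int_\boS\partial_iP(F)\,\partial_jQ(F)\,\{f_i,f_j\}\,d\mu=0$$
for all polynomials $P,Q$. The functions $\{f_i,f_j\}$ are regular, hence bounded on $\boS$, and polynomials are dense in $C^1([-2,2]^N)$. So the identity holds for all smooth functions $P,Q$ on $\R^N$. By Lemma \ref{matrix}(b), every function in $C_c^\infty(\boS)$ has the form $P(F)$ with $P$ smooth. Therefore
$$\int_\boS\{\alpha,\beta\}\,d\mu=0\qquad\text{for all }\alpha,\beta\in C_c^\infty(\boS).$$
Take $\alpha$ supported in a ball with Darboux coordinates, and $\beta$ equal to one of the coordinates near the support of $\alpha$. Up to sign, $\{\alpha,\beta\}$ is the derivative of $\alpha$ with respect to the conjugate coordinate. So all the partial derivatives of the distribution $\mu$ vanish on the ball, and there $\mu$ is a constant multiple of the Lebesgue measure, which is $dV$. Since $\boS$ is connected, the constant is the same for all such balls.
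\end{proof}

\end{document}
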